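\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Conv}[Thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title{Positive loops of contactomorphisms on hypertight three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

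\begin{abstract}
We determine, up to finite covers, which closed hypertight contact 3-manifolds carry a positive loop of contactomorphisms. The loops are built from pencils on Riemann surfaces, and they exist on more manifolds than periodic Reeb flows do. As an application we obtain, for every closed orientable surface $\Sigma$ of genus at least two, a hypertight contact structure on $\Sigma\times S^1$ which has a positive loop but no contact circle action.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{EP} Eliashberg and Polterovich begin the study of positive loops of contactomorphisms. These are loops along which every point moves positively transverse to the contact structure. They are the obstruction to the natural bi-invariant partial order on the identity component of the contactomorphism group. They also play a central role in contact squeezing, see \cite{EKP}, and in the existence theory of closed Reeb orbits, see \cite{AFM1}.

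The basic example is a periodic Reeb flow. Where Floer theory applies, a positive loop has the same kind of consequences as such a flow. On a unit cotangent bundle it forces the conclusion of the Bott--Samelson theorem, see \cite{FLS} and the references there. On a \emph{hypertight} manifold, that is, one with a contact form without contractible closed Reeb orbits, it forces closed Reeb orbits in the homotopy class of its trajectories, see \cite{AFM2}. Two questions arise. Which hypertight manifolds carry a positive loop? Does every such manifold carry a periodic Reeb flow? We answer the first question in dimension three, up to finite covers. The answer to the second one is no.

Let $Y_{g,e}$ be the oriented circle bundle with Euler number $e$ over a closed oriented surface of genus $g\geq1$. According to Giroux \cite{Gir}, for $e<2g-2$ there is exactly one isotopy class $\xi_{g,e}$ of contact structures on $Y_{g,e}$ which can be made transverse to the fibres but not tangent to them. For $e<0$ this is the prequantization contact structure.

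\begin{Thm}\label{thm:main_intro}
Let $(Y,\xi)$ be a closed hypertight contact 3-manifold. Some finite cover of $(Y,\xi)$ admits a positive loop of contactomorphisms if and only if some finite cover is contactomorphic to $(Y_{g,e},\xi_{g,e})$ with $g\geq1$ and $e<2g-2$.
\end{Thm}

On circle bundles no covers are needed, except possibly for one value of the Euler number.

\begin{Thm}\label{thm:bundle_intro}
Let $g\geq2$ and $e\neq 2g-3$. A universally tight contact structure $\xi$ on $Y_{g,e}$ admits a positive loop if and only if $e\leq 2g-4$ and $\xi$ is isotopic to $\xi_{g,e}$.
\end{Thm}

For $e=2g-3$ we show that $\xi_{g,e}$ is the only candidate and that it has a double cover with a positive loop. We do not decide whether it has one itself.

\begin{Cor}\label{cor:intro}
Let $0\leq e\leq 2g-4$. Then $(Y_{g,e},\xi_{g,e})$ admits a positive loop but no non-trivial circle action by contactomorphisms. In particular, it has no periodic Reeb flow. If $e$ does not divide $2g-2$, for instance if $e=0$, then it is hypertight.
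\end{Cor}

We think of Theorem \ref{thm:main_intro} as a Bott--Samelson theorem for hypertight 3-manifolds, with a list of models that is longer than the list of periodic Reeb flows. The new loops come from holomorphic maps of degree $2g-2-e$ from the base to $\CP^1$. Such maps exist once the degree is at least two, and this is the origin of the bound $e\leq 2g-4$.

\section{Positive loops and contact fibrations}

\begin{Conv}
Contact structures are cooriented. On an oriented 3-manifold they are positive, that is, $\alpha\wedge d\alpha>0$. Closed manifolds are connected.
\end{Conv}

\begin{Def}
A smooth loop $\{\varphi_t\}_{t\in\R/\Z}$ of contactomorphisms of $(Y,\xi=\ker\alpha)$ with $\varphi_0=\id$ is called positive if
\beq
\alpha\Big(\frac{d}{dt}\varphi_t(y)\Big)>0\qquad\text{for all }y\in Y\text{ and all }t\;.
\eeq
Its orbit class is the element of $\pi_1(Y,y)$ represented by $t\mapsto\varphi_t(y)$.
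\end{Def}

\begin{Rmk}\label{rmk:elementary}
Reversing time shows that the existence of a positive loop does not depend on the coorientation. Therefore we disregard coorientations when we compare contact structures.

The orbit class $\nu$ is central in $\pi_1(Y)$, because every loop in $Y$ sweeps out a torus under $\varphi_t$. The loop $\{\varphi_t\}$ lifts to a positive loop on every connected cover whose fundamental group contains $\nu$. The iterate $\{\varphi_{mt}\}$, $m\geq1$, is positive and has orbit class $\nu^m$. Hence a suitable iterate lifts to any given finite cover.
\end{Rmk}

We produce loops as the holonomy of a fibration over the sphere. This mechanism is due to Eliashberg--Polterovich \cite[Section 1.8]{EP}, see also \cite{Ler,CP1}. We include the proof in the form we need.

\begin{Prop}\label{prop:fibration}
Let $\pi:P\to S^2$ be a fibre bundle with closed 3-dimensional fibre $Y$. Suppose that $\alpha$ is a contact form on $P$ whose restriction to every fibre is a contact form. Then $(Y,\ker\alpha|_Y)$ admits a positive loop. Its orbit class is the image of a generator under the boundary map $\pi_2(S^2)\to\pi_1(Y)$.
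\end{Prop}

\begin{proof}
Set $\xi^v:=\ker\alpha\cap\ker d\pi$. The $d\alpha$-orthogonal complement of $\xi^v$ in $\ker\alpha$ projects isomorphically onto $TS^2$, so it is a connection. If $V$ is the horizontal lift of a vector field on $S^2$, then $\mathcal{L}_V\alpha=i_Vd\alpha$ vanishes on $\xi^v$. Thus parallel transport consists of contactomorphisms between the fibres.

Let $c:[0,1]\times\R/\Z\to S^2$ be spherical coordinates, where $c(0,\cdot)$ and $c(1,\cdot)$ are the two poles. Let $Y$ be the fibre over $c(0,\cdot)$ and $\alpha_Y:=\alpha|_Y$. We define
\beq
\Phi:Y\times[0,1]\times\R/\Z\to P
\eeq
by letting $\Phi(y,r,t)$ be the parallel transport of $y$ along the meridian $c(\cdot,t)$ up to time $r$. Since $\p_r\Phi\in\ker\alpha$ we have
\beq
\Phi^*\alpha=\kappa\,(\alpha_Y+H\,dt)
\eeq
with functions $\kappa>0$ and $H$. Moreover, $H=0$ for $r=0$. For $0<r<1$ the map $\Phi$ is a local diffeomorphism, and therefore
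\beq
(\alpha_Y+H\,dt)\wedge\big(d(\alpha_Y+H\,dt)\big)^2=2\,\p_rH\;\alpha_Y\wedge d\alpha_Y\wedge dr\wedge dt
\eeq
does not vanish there. So $\p_rH$ has constant sign, and $H(\cdot,1,\cdot)$ is everywhere positive or everywhere negative.

The maps $\Phi_t:=\Phi(\cdot,1,t)$ are contactomorphisms from $Y$ to the fibre over the other pole, and $\alpha(\p_t\Phi_t)=\kappa H$. Hence either $\Phi_0^{-1}\Phi_t$ or $\Phi_0^{-1}\Phi_{-t}$ is a positive loop. Finally, $\Phi(y,\cdot,\cdot)$ is a disk in $P$ with boundary $t\mapsto\Phi_t(y)$ which covers $S^2$ with degree $\pm1$. This identifies the orbit class.
\end{proof}

\section{Contact structures on circle bundles}

We use the sign convention of \cite{Gir}. If $L$ is a Hermitian line bundle of degree $e$ over a closed oriented surface $\Sigma$ of genus $g$, then $Y_{g,e}$ is its unit circle bundle, oriented by base and fibre. Thus $S^*\Sigma$ with its contact orientation is $Y_{g,2g-2}$. We denote by $h\in\pi_1(Y_{g,e})$ the class of the fibre.

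A knot isotopic to a fibre inherits a framing from the fibration. If the knot is Legendrian, its \emph{twisting} is the difference between the contact framing and this framing. The twisting of a contact structure is the supremum of the twistings of all such Legendrian knots.

The following summarizes Sections 2--4 of \cite{Gir}. See also Honda \cite{Hon}.

\begin{Thm}[Giroux]\label{thm:giroux}
Let $g\geq1$. If $e<2g-2$, then the contact structures on $Y_{g,e}$ which are transverse to the fibres and have twisting $-1$ form a single isotopy class $\xi_{g,e}$. For any $e$, a universally tight contact structure on $Y_{g,e}$ is isotopic to one of the following.
\begin{itemize}
\item[(a)] The structure $\xi_{g,e}$, where $e<2g-2$.
\item[(b)] A structure tangent to the fibres. This requires $ne=2g-2$ for some integer $n\geq1$.
\item[(c)] A structure invariant under the principal circle action whose Legendrian fibres lie over a non-empty union of disjoint non-contractible simple closed curves.
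\end{itemize}
A contact structure transverse to the fibres is universally tight, has negative twisting, and is of type \textup{(a)} or \textup{(b)}.
\end{Thm}

\begin{Lemma}\label{lem:cover}
The pull-back of $(Y_{g,e},\xi_{g,e})$ under a connected double cover of the base is $(Y_{2g-1,2e},\xi_{2g-1,2e})$.
\end{Lemma}

\begin{proof}
The lifted structure is transverse to the fibres, so its twisting is negative. A Legendrian knot which is isotopic to a fibre and has twisting $-1$ lifts to knots with the same two properties. Thus the lifted structure has twisting $-1$. Since $2e<2(2g-1)-2$, Theorem \ref{thm:giroux} applies.
\end{proof}

\section{Obstructions to positive loops}

In this section we exclude the types (b) and (c). The source of rigidity is the following theorem of Colin--Ferrand--Pushkar \cite{CFP}, see also Chernov--Nemirovski \cite{CN1}.

\begin{Thm}\label{thm:cfp}
Let $N$ be a closed manifold. In $J^1N$ there is no closed positive path of Legendrian embeddings based at the 1-jet of a function.
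\end{Thm}

We write $J^1S^1=\R^2\times S^1$ with coordinates $(z,p,\phi)$ and contact form $dz+p\,d\phi$. The circles $\{z=\mathrm{const},\,p=0\}$ are the 1-jets of the constant functions.

An $S^1$-invariant 1-form on the product of a surface with $S^1$ can be written as $\gamma+u\,d\phi$, where $\gamma$ is a 1-form and $u$ is a function on the surface. It is a contact form if and only if the 2-form
\beq\label{eqn:Theta}
\Theta_u(\gamma):=u\,d\gamma+\gamma\wedge du
\eeq
vanishes nowhere. In that case $0$ is a regular value of $u$, and the Legendrian fibres are those over $u^{-1}(0)$. The next lemma is a variant of Lutz's classification of invariant contact structures \cite{Lut}.

\begin{Lemma}\label{lem:embedding}
Let $\gamma+u\,d\phi$ be an invariant contact form on $\R^2\times S^1$ such that $u^{-1}(0)$ is non-empty and has no compact component. Then every compact subset has a neighbourhood which admits a contact embedding into $J^1S^1$ sending Legendrian fibres to 1-jets of constant functions.
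\end{Lemma}

\begin{proof}
We orient $\R^2$ so that $\Theta_u(\gamma)>0$. We choose closed disks $D\subset\mathrm{int}\,D_1$ such that $\mathrm{int}\,D\times S^1$ contains the given set, $D$ meets $u^{-1}(0)$, and $\p D_1$ is transverse to $u^{-1}(0)$. Then $\Gamma:=D_1\cap u^{-1}(0)$ is a non-empty finite union of disjoint arcs with endpoints on $\p D_1$.

\medskip
\noindent\textbf{Step 1:} We may assume that $D_1$ lies in the $(z,p)$-plane, with the orientation $dz\wedge dp$, and that $u=p$.

\smallskip
If $\Gamma$ has more than one component, then there are two endpoints which are adjacent on $\p D_1$ and belong to different arcs. We attach a collar to $D_1$, join these two endpoints by an arc in the collar, and prolong all other arcs across the collar. This gives a larger disk with one arc less. After finitely many steps a single arc is left, and we identify it with the horizontal diameter of a round disk.

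This embeds $D_1$ into the plane, preserving orientations, with $D_1\cap\{p=0\}=\Gamma$. The quotient $u/p$ is smooth and has no zeros on $D_1$. After rotating the plane by $\pi$, if necessary, it is positive. We divide the contact form by it.

\medskip
\noindent\textbf{Step 2:} There is a 1-form $\gamma'$ on the plane with $\Theta_p(\gamma')>0$ which equals $\gamma$ on $D$ and equals $dz$ outside a compact set.

\smallskip
Let $\chi$ be a cut-off function with values in $[0,1]$ which is supported in $\mathrm{int}\,D_1$ and equals $1$ near $D$. We set $\gamma_1:=\chi\gamma+(1-\chi)dz$. Along $\{p=0\}$ the inequality $\Theta_p(\gamma)>0$ just says $\gamma(\p_z)>0$, and this is a convex condition. Moreover, $\Theta_p(dz)=dz\wedge dp$. Hence the set where $\Theta_p(\gamma_1)\leq0$ is compact and disjoint from $D\cup\{p=0\}$.

Let $U$ be one of the finitely many components of $\R^2\setminus(D\cup\{p=0\})$ which meet this set. The 2-form $\sigma:=p^{-2}\Theta_p(\gamma_1)$ is positive outside a compact subset of $U$. Since $\R^2\setminus D$ is connected, $U$ has a boundary point on $\{p=0\}\setminus D$. So $U$ contains a small half-disk with diameter on $\{p=0\}$, and therefore $\int_U\sigma=+\infty$.

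We choose a 2-form $\sigma_+\geq0$ with compact support in $U$ such that $\sigma+\sigma_+>0$ on $U$. Because the integral is infinite, there is a function $0\leq b<1$ with compact support in $U$ such that $\int_Ub\,(\sigma+\sigma_+)=\int_U\sigma_+$. Thus
\beq
\sigma_+-b\,(\sigma+\sigma_+)=d\eta_U
\eeq
for a 1-form $\eta_U$ with compact support in $U$, and $\sigma+d\eta_U=(1-b)(\sigma+\sigma_+)>0$. From \eqref{eqn:Theta} we get $\Theta_p(p\eta)=p^2d\eta$ for every 1-form $\eta$. Consequently $\gamma':=\gamma_1+p\sum_U\eta_U$ has the required properties.

\medskip
\noindent\textbf{Step 3:} Construction of the embedding.

\smallskip
Since $\Theta_p$ is linear, the invariant forms
\beq
r\gamma'+(1-r)\,dz+p\,d\phi\;,\qquad r\in[0,1]\;,
\eeq
are contact forms, and they agree outside a compact set. Gray's theorem gives an $S^1$-equivariant contactomorphism from $\ker(\gamma'+p\,d\phi)$ to $\ker(dz+p\,d\phi)$. It maps Legendrian fibres to Legendrian fibres. We restrict it to $\mathrm{int}\,D\times S^1$.
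\end{proof}

\begin{Prop}\label{prop:obstruction}
Let $g\geq1$ and let $\xi$ be a contact structure on $Y_{g,e}$ of type \textup{(b)} or \textup{(c)}. Then there is no positive loop whose orbit class is a power $h^m$, $m\in\Z$.
\end{Prop}

\begin{proof}
Suppose there is such a loop. Let $C$ be the pull-back of $Y_{g,e}$ to the universal cover $\R^2$ of the base. Its fundamental group is generated by $h$. By Remark \ref{rmk:elementary} the loop lifts to a positive loop $\{\widetilde\varphi_t\}$ on $C$. For every Legendrian fibre $\Lambda\subset C$ we obtain a closed positive path $\widetilde\varphi_t|_\Lambda$ of Legendrian embeddings.

\medskip
\noindent\textbf{Case 1:} $\xi$ is of type (b).

\smallskip
Projecting the contact planes to the base defines a fibre preserving local contactomorphism $C\to S^*\R^2$, which is a finite covering. We write points of $S^*\R^2$ as $(x,v)\in\C\times S^1$ with $v=e^{i\phi}$. The functions $z=\langle x,v\rangle$ and $p=-\langle x,iv\rangle$ satisfy $dz+p\,d\phi=\langle v,dx\rangle$. So they identify $S^*\R^2$ with $J^1S^1$, and the fibre over the origin with the zero section. A connected finite cover of $J^1S^1$ is again the 1-jet space of a circle. Taking for $\Lambda$ the fibre over the origin we contradict Theorem \ref{thm:cfp}.

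\medskip
\noindent\textbf{Case 2:} $\xi$ is of type (c).

\smallskip
Now $C=\R^2\times S^1$ carries an invariant contact form $\gamma+u\,d\phi$. The set $u^{-1}(0)$ is the preimage of a non-empty union of non-contractible simple closed curves, so it has no compact component. We pick a Legendrian fibre $\Lambda$ and apply Lemma \ref{lem:embedding} to the compact set $\bigcup_t\widetilde\varphi_t(\Lambda)$. This again contradicts Theorem \ref{thm:cfp}.
\end{proof}

\section{A contact form associated with a pencil}\label{sec:pencil}

We fix $g\geq1$ and $e\leq2g-4$ and set
\beq
k:=2g-2-e\geq2\;.
\eeq
There is a compact Riemann surface $\Sigma$ of genus $g$ with a holomorphic map $f:\Sigma\to\CP^1$ of degree $k$. For instance, apply Riemann's existence theorem to the list of transpositions which consists of $2g+2$ copies of $(1\,2)$ followed by two copies of $(1\,j)$ for each $j=3,\dots,k$.

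Let $K$ be the canonical bundle of $\Sigma$ and
\beq
L:=K\otimes f^*\O(-1)\;,\qquad \deg L=e\;.
\eeq
We write $f=-s_0/s_1$, where $s_0,s_1$ are holomorphic sections of $f^*\O(1)=\mathrm{Hom}(L,K)$ without common zeros. On $X:=\Sigma\times\CP^1$ we consider the line bundle $E:=L\boxtimes\O(-1)$ and the holomorphic bundle map
\beq
s:E\to K\;,\qquad s\big(v\otimes(\lambda_0,\lambda_1)\big):=\lambda_0s_0(v)+\lambda_1s_1(v)\;.
\eeq
Since $s$ takes values in covectors on $\Sigma$, it defines a holomorphic 1-form $\tau$ on the total space of $E$.

For computations we use a local coordinate $z$ on $\Sigma$, a local holomorphic frame $v$ of $L$, and the affine coordinate $\lambda=\lambda_1/\lambda_0$. Near $\lambda_0=0$ one exchanges the indices $0$ and $1$. Let $w$ be the fibre coordinate on $E$ for the frame $v\otimes(1,\lambda)$. Then
\beq
\tau=w\,s(z,\lambda)\,dz\;,\qquad s(z,\lambda)=s_0(z)+\lambda s_1(z)\;.
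\eeq
Subscripts $z$ and $\lambda$ denote partial derivatives. The zero set $Z\subset X$ of $s$ is the graph of $f$. Near $Z$ we have $s=s_1(z)(\lambda-f(z))$ with $s_1\neq0$. Hence
\beq\label{eqn:Z}
\begin{cases}
s_\lambda\neq0&\text{everywhere on }Z\;,\\
s_z\neq0&\text{on }Z\text{, except over the critical points of }f\;.
\end{cases}
\eeq

A Hermitian metric on $E$ is locally given by $\|w\|^2=|w|^2e^{\psi}$ for a real function $\psi(z,\lambda)$. The real $(1,1)$-form $F:=i\p\bar\p\psi$ is globally defined on $X$.

\begin{Lemma}\label{lem:metric}
There is a Hermitian metric on $E$ such that
\beq\label{eqn:metric}
\psi_{\lambda\bar\lambda}>0\ \text{ on }X\qquad\text{and}\qquad\psi_{z\bar z}>0\ \text{ on }Z\;.
\eeq
\end{Lemma}

\begin{proof}
We choose a metric on $L$ whose local weight $\ell(z)$ satisfies $\ell_{z\bar z}>0$ at the finitely many critical points of $f$. This can be achieved by adding a function on $\Sigma$ to the weight of any metric. With the standard metric on $\O(-1)$ we get a metric on $E$ with weight $\ell+\log(1+|\lambda|^2)$. We also fix a metric on $K$. The squared norm of $s$ is then a smooth function on $X$ of the local form
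\beq
N=\frac{a(z)\,|s|^2}{1+|\lambda|^2}\;,\qquad a>0\;.
\eeq
For $\epsilon>0$ we take the metric with weight
\beq
\begin{aligned}
\psi&:=\ell+\log(1+|\lambda|^2)+\tfrac12\log(N+\epsilon)\\
&\phantom{:}=\ell+\tfrac12\log(1+|\lambda|^2)+\tfrac12\log\big(a|s|^2+\epsilon+\epsilon|\lambda|^2\big)\;.
\end{aligned}
\eeq
For fixed $z$ the last term is the logarithm of a sum of squared moduli of holomorphic functions of $\lambda$, so it is subharmonic. The middle term is strictly subharmonic. This gives the first inequality for every $\epsilon$.

On $Z$ both $N$ and $dN$ vanish. Therefore
\beq
\psi_{z\bar z}=\ell_{z\bar z}+\frac{1}{2\epsilon}\cdot\frac{a\,|s_z|^2}{1+|\lambda|^2}\qquad\text{on }Z\;.
\eeq
Over a neighbourhood of the critical points of $f$ the first term is positive. On the remaining compact part of $Z$ we have $s_z\neq0$ by \eqref{eqn:Z}, so the second term dominates for small $\epsilon$.
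\end{proof}

We fix such a metric and let $P\subset E$ be the unit circle bundle. The projection $P\to\CP^1$ is a fibre bundle. Its fibre $Y_\lambda$ is the unit circle bundle of a line bundle of degree $e$ over $\Sigma\times\{\lambda\}$, so $Y_\lambda\cong Y_{g,e}$.

On $P$ we have $w=e^{-\psi/2+i\phi}$ with a local angular coordinate $\phi$. The form of the Chern connection is $\theta=d\phi+\im\p\psi$. It satisfies
\beq\label{eqn:theta}
d\theta=F\;,\qquad\frac{dw}{w}=i\theta-\p\psi\;.
\eeq
For $\delta>0$ we define on $P$ the 1-form
\beq
\alpha_\delta:=\re\tau+\delta\,\theta\;.
\eeq

\begin{Lemma}\label{lem:computation}
Set
\beq
\om:=e^{-\psi}|s|^2\,\tfrac i2\,dz\wedge d\bar z\;,\qquad
\Omega:=e^{-\psi}\Big(\tfrac12|s_\lambda-s\psi_\lambda|^2+|s|^2\psi_{\lambda\bar\lambda}\Big)(i\,dz\wedge d\bar z)\wedge(i\,d\lambda\wedge d\bar\lambda)\;.
\eeq
These forms are globally defined on $X$, and
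\begin{align}
\alpha_\delta\wedge d\alpha_\delta&=\theta\wedge(\om+\delta^2F)&&\text{on each }Y_\lambda\;,\label{eqn:three}\\
\alpha_\delta\wedge(d\alpha_\delta)^2&=\delta\,\theta\wedge(\Omega+\delta^2F^2)&&\text{on }P\;.\label{eqn:five}
\end{align}
\end{Lemma}

\begin{proof}
We write $\tau=\beta+i\beta'$ with real forms $\beta,\beta'$. Then $\beta\wedge\beta'=\tfrac i2\tau\wedge\bar\tau=\om$. Since $s$ is holomorphic, \eqref{eqn:theta} gives
\beq
d\tau=i\theta\wedge\tau+\rho\;,\qquad\rho:=w\,(s_\lambda-s\psi_\lambda)\,d\lambda\wedge dz\;.
\eeq
In particular, $\rho$ is globally defined on $P$. Taking real parts we get
\beq
d\alpha_\delta=-\theta\wedge\beta'+\sigma\;,\qquad\sigma:=\re\rho+\delta F\;.
\eeq
The forms $\beta$, $\beta'$ and $\sigma$ are horizontal, that is, their contractions with $\p_\phi$ vanish. A horizontal 3-form on $Y_\lambda$ is zero, and so is a horizontal 5-form on $P$.

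On $Y_\lambda$ we have $\rho=0$ and $\beta\wedge F=0$. Thus
\beq
\alpha_\delta\wedge d\alpha_\delta=-\beta\wedge\theta\wedge\beta'+\delta^2\theta\wedge F=\theta\wedge(\om+\delta^2F)\;.
\eeq
On $P$ we have $(d\alpha_\delta)^2=\sigma^2-2\,\theta\wedge\beta'\wedge\sigma$ and $\beta\wedge\sigma^2=0$. Thus
\beq
\alpha_\delta\wedge(d\alpha_\delta)^2=\theta\wedge\big(\delta\sigma^2+2\,\om\wedge\sigma\big)\;.
\eeq
The form $\rho$ has type $(2,0)$, while $\om$ and $F$ have type $(1,1)$. Since $X$ is a complex surface, $\rho\wedge\rho=\rho\wedge\om=\rho\wedge F=0$. We conclude
\beq
\delta\sigma^2+2\,\om\wedge\sigma=\delta\Big(\tfrac12\,\rho\wedge\bar\rho+2\,\om\wedge F+\delta^2F^2\Big)\;.
\eeq
Finally, $d\lambda\wedge dz\wedge d\bar\lambda\wedge d\bar z=(i\,dz\wedge d\bar z)\wedge(i\,d\lambda\wedge d\bar\lambda)$ and $|w|^2=e^{-\psi}$. Hence $\tfrac12\rho\wedge\bar\rho+2\,\om\wedge F=\Omega$.
\end{proof}

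\begin{Prop}\label{prop:contact}
For small $\delta>0$ the form $\alpha_\delta$ is a contact form on $P$. Its restriction to every $Y_\lambda$ is a positive contact form whose kernel is transverse to the circle fibres.
\end{Prop}

\begin{proof}
Away from $Z$ the form $\Omega$ is positive by the first inequality in \eqref{eqn:metric}. On $Z$ it is positive because $s_\lambda\neq0$ there, see \eqref{eqn:Z}. Since $X$ is compact, \eqref{eqn:five} is a volume form for small $\delta$.

By the second inequality in \eqref{eqn:metric}, $F$ is positive on $T\Sigma$ in a neighbourhood of $Z$. Since $\om\geq0$, the form $\om+\delta^2F$ is positive on $T\Sigma$ in this neighbourhood for every $\delta>0$. On the compact complement $\om$ is positive on $T\Sigma$, so the same holds there for small $\delta$. Now \eqref{eqn:three} shows that $\alpha_\delta|_{Y_\lambda}$ is a positive contact form. Transversality follows from $\alpha_\delta(\p_\phi)=\delta$.
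\end{proof}

\begin{Thm}\label{thm:existence}
Let $g\geq1$ and $e\leq2g-4$. Then $(Y_{g,e},\xi_{g,e})$ admits a positive loop with orbit class $h^{\pm1}$.
\end{Thm}

\begin{proof}
By Propositions \ref{prop:contact} and \ref{prop:fibration}, the contact structure $\xi:=\ker\alpha_\delta|_{Y_\lambda}$ on $Y_{g,e}$ admits a positive loop. The restriction of $P$ to $\{z\}\times\CP^1$ is the Hopf fibration. By naturality the boundary map $\pi_2(\CP^1)\to\pi_1(Y_\lambda)$ sends a generator to $h^{\pm1}$, so this is the orbit class.

Since $\xi$ is transverse to the fibres, it is of type (a) or (b) by Theorem \ref{thm:giroux}. Proposition \ref{prop:obstruction} excludes type (b).
\end{proof}

\begin{Rmk}
For $e=0$ and $g\geq2$ we can take for $s_0,s_1$ two holomorphic 1-forms without common zeros. Then $L$ is trivial, $P\cong\Sigma\times S^3$, and the submanifolds $Y_\lambda$ are the products of $\Sigma$ with the Hopf circles. In this case $\alpha_\delta$ resembles the contact forms of Bourgeois \cite{Bou} on products with a torus. In general, the data consisting of a Hermitian line bundle $L$ and a holomorphic map $L\to K$, and the combination $\om+\delta^2F$, are familiar from Hitchin's description of flat $\mathrm{PSL}_2(\R)$-bundles \cite{Hit}.
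\end{Rmk}

\section{Examples without periodic Reeb flows}

\begin{Prop}\label{prop:no_action}
Let $g\geq2$ and $0\leq e<2g-2$. Then $(Y_{g,e},\xi_{g,e})$ admits no non-trivial circle action by contactomorphisms.
\end{Prop}

\begin{proof}
Suppose there is one. We may assume that it is effective. A non-trivial circle action on a closed aspherical manifold has no fixed points \cite{CR}, so its orbits form a Seifert fibration. For $g\geq2$ the Seifert fibration of $Y_{g,e}$ is unique up to isotopy, see \cite[Section 3]{Sco}. After an isotopy the action is therefore free and its orbits are the fibres.

Let $V$ be the generating vector field and $\alpha$ an invariant contact form. If $\alpha(V)$ has a zero, then the orbit through it is Legendrian. Its contact framing is invariant, so its twisting is $0$. This is impossible because $\xi_{g,e}$ has twisting $-1$. If $\alpha(V)$ has no zero, then $\theta:=\alpha/\alpha(V)$ is a connection form with $\theta\wedge d\theta>0$. But $\int\theta\wedge d\theta$ is a positive multiple of $-e$, which contradicts $e\geq0$.
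\end{proof}

\begin{Prop}\label{prop:hypertight}
Let $g\geq2$ and $0\leq e<2g-2$. If $e$ does not divide $2g-2$, then $\xi_{g,e}$ is hypertight.
\end{Prop}

\begin{proof}
We use a theorem of Zung \cite[Theorem 1]{Zun}. Let $\F$ be a coorientable $C^2$ foliation of a closed oriented 3-manifold which has no invariant transverse measure. Then $T\F$ can be perturbed to a contact structure with a Reeb flow transverse to $\F$, and this flow has no contractible closed orbits.

By Milnor--Wood \cite{Woo}, $Y_{g,e}$ carries a smooth foliation $\F$ transverse to the fibres. An invariant transverse measure defines a real cohomology class which is non-zero on the fibre. For $e\neq0$ the fibre is torsion in homology, so there is no such measure. For $e=0$ we take for $\F$ the suspension of a homomorphism from the fundamental group of the base onto a free Schottky subgroup of rank two in $\mathrm{PSL}_2(\R)$. The Euler number is zero because the image is free, and this group preserves no probability measure on the circle.

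Zung's theorem now gives a hypertight contact structure on $Y_{g,e}$ transverse to the fibres. By the assumption on $e$ there is no structure of type (b). So by Theorem \ref{thm:giroux} it is isotopic to $\xi_{g,e}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
The inequalities $0\leq e\leq2g-4$ imply $g\geq2$. Combine Theorem \ref{thm:existence} with Propositions \ref{prop:no_action} and \ref{prop:hypertight}.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem \ref{thm:bundle_intro}]
Let $g\geq2$, let $e$ be arbitrary, and let $\xi$ be a universally tight contact structure on $Y_{g,e}$ with a positive loop. The fundamental group of the base has trivial centre. By Remark \ref{rmk:elementary} the orbit class is therefore a power of $h$. Theorem \ref{thm:giroux} and Proposition \ref{prop:obstruction} show that $e\leq2g-3$ and that $\xi$ is isotopic to $\xi_{g,e}$. For $e\neq2g-3$ the converse is Theorem \ref{thm:existence}.
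\end{proof}

We restate Theorem \ref{thm:main_intro} before proving it.

\begin{Thm}\label{thm:main}
Let $(Y,\xi)$ be a closed hypertight contact 3-manifold. Some finite cover of $(Y,\xi)$ admits a positive loop of contactomorphisms if and only if some finite cover is contactomorphic to $(Y_{g,e},\xi_{g,e})$ with $g\geq1$ and $e<2g-2$.
\end{Thm}

\begin{Rmk}
The closest earlier work on the obstruction side is the following. Albers--Fuchs--Merry \cite{AFM1,AFM2} prove that positive loops on hypertight manifolds have non-contractible orbits, and we use this below. Colin--Ferrand--Pushkar \cite{CFP} and Chernov--Nemirovski \cite{CN2} exclude positive loops on unit cotangent bundles of aspherical surfaces. Case 1 of Proposition \ref{prop:obstruction} is essentially their result.

On the existence side, positive loops on 3-manifolds without periodic Reeb flow were found by Casals--Presas \cite{CP2}, on certain overtwisted manifolds and on the tight $S^1\times S^2$. Contractible positive loops were found by Hedicke--Shelukhin \cite{HS} on the tight $S^1\times S^2$ and by Hedicke \cite{Hed} on an overtwisted sphere. None of these manifolds is hypertight.

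By \cite{AFM1} the hypertight manifolds in Corollary \ref{cor:intro} have no contractible positive loop, so they are orderable in the sense of \cite{EP}. We are not aware of an earlier example of a hypertight manifold with a positive loop and no periodic Reeb flow.
\end{Rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $(Y_{g,e},\xi_{g,e})$ is a finite cover. By Lemma \ref{lem:cover} it is covered by $(Y_{g',e'},\xi_{g',e'})$ with $g'=2g-1$ and $e'=2e$. Since
\beq
2g'-2-e'=2(2g-2-e)\geq2\;,
\eeq
Theorem \ref{thm:existence} gives a positive loop on this cover.

For the converse we use the following two results.
\begin{itemize}
\item If a closed contact 3-manifold is overtwisted or has $\pi_2\neq0$, then each of its Reeb flows has a contractible closed orbit \cite{Hof}.
\item If a contact form on a closed manifold has no contractible closed Reeb orbits, then for every positive loop it has a closed Reeb orbit freely homotopic to the orbits of the loop \cite{AFM2}.
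\end{itemize}
Finite covers of hypertight manifolds are hypertight. Thus we may assume that $(Y,\xi)$ itself has a positive loop. Let $\nu$ be its orbit class. The second result, applied to all iterates of the loop, shows that $\nu$ has infinite order. By the first result $\pi_2(Y)=0$. Hence $Y$ is aspherical, and it is irreducible by the Poincar\'e conjecture.

Since $\nu$ is central, $\pi_1(Y)$ has an infinite cyclic normal subgroup. By Casson--Jungreis \cite{CJ} and Gabai \cite{Gab}, $Y$ is Seifert fibred. An aspherical Seifert manifold is finitely covered by some $Y_{g,e}$ with $g\geq1$, see \cite{Sco}. We pass to this cover, oriented by the contact structure. By Remark \ref{rmk:elementary} an iterate of the loop lifts to it.

All further finite covers are tight by the first result, and $\pi_1(Y_{g,e})$ is residually finite. So the lifted contact structure is universally tight. The centre of $\pi_1(Y_{g,e})$ is generated by $h$, unless $Y_{g,e}=T^3$. In the latter case we choose the circle fibration of $T^3$ so that the orbit class is a multiple of the fibre. In all cases the orbit class is a power of $h$, and Proposition \ref{prop:obstruction} excludes the types (b) and (c). By Theorem \ref{thm:giroux} we have $e<2g-2$, and the lifted contact structure is isotopic to $\xi_{g,e}$.
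\end{proof}

\end{document}
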